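\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nn}{\mathfrak{n}}

\title{Coarse nodal counts for maximally subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix H\"ormander vector fields on a closed manifold and a non-negative self-adjoint operator that is maximally subelliptic with respect to them. We find the exact order of the largest coarse nodal count on the unit ball of a non-isotropic Sobolev space. For equiregular vector fields this proves two conjectures of Silvestre-Rosell\'o and Stojisavljevi\'c, a barcode estimate and a coarse Courant theorem, in every homological degree. Without equiregularity, we show that a bounded combination of the first $i$ eigenfunctions has coarse nodal counts $O(i)$, and that this order is attained.
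\end{abstract}

\section{Introduction}
Throughout, $M$ is a closed connected smooth manifold of dimension $n$, $\mu$ is a smooth positive density on $M$, and $W_1,\ldots,W_\nu$ are real smooth vector fields whose commutators of length at most $s$ span every tangent space. We write $\rho$ for their Carnot-Carath\'eodory distance, $B(x,r)=\{y:\rho(x,y)<r\}$ and $V(x,r)=\mu(B(x,r))$. Let $n_i(x)$ be the dimension of the span at $x$ of the commutators of length at most $i$, with $n_0=0$, and put
$$
Q=\max_{x\in M}\sum_{i=1}^s i\,\big(n_i(x)-n_{i-1}(x)\big).
$$
The vector fields are \emph{equiregular} if every $n_i$ is constant. The volume estimates of Nagel, Stein, and Wainger \cite{NSW} give
\begin{equation}\label{doubling}
\theta\, V(x,r)\lesssim V(x,\theta r)\lesssim \theta^Q\, V(x,r),\qquad 0<r\le \theta r\le 1,
\end{equation}
and $V(x,r)\approx r^Q$ for $r\le 1$ in the equiregular case.

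For a word $\alpha=(\alpha_1,\ldots,\alpha_j)$ let $W^\alpha=W_{\alpha_1}\cdots W_{\alpha_j}$ and $|\alpha|=j$. The non-isotropic Sobolev norm of $F:M\to\R^l$ is
$$
\|F\|_{k,p}=\sum_{|\alpha|\le k}\|W^\alpha F\|_{L^p(\mu)}.
$$

Let $L$ be a non-negative self-adjoint extension of an operator $\sum_{|\alpha|\le 2\kappa}b_\alpha W^\alpha$ on $C^\infty(M)$ with real smooth coefficients. We assume that $L$ is \emph{maximally subelliptic}:
$$
\sum_{i=1}^\nu\|W_i^\kappa f\|_{L^2}^2\lesssim \langle Lf,f\rangle+\|f\|_{L^2}^2,\qquad f\in C^\infty(M).
$$
The basic example, with $\kappa=1$, is $\sum W_i^*W_i$. Every sub-Laplacian of a sub-Riemannian metric on a bracket generating subbundle of $TM$ has this form. The spectrum of $L$ is discrete and its eigenfunctions are smooth \cite{Street,Zhang}. We denote by $\cF_\lambda$ the real span of the eigenfunctions with eigenvalue at most $\lambda$, and set $\nn(\lambda)=\dim\cF_\lambda$.

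An element of $\cF_\lambda$ can have infinitely many nodal domains, already for a Riemannian Laplacian on the two-torus (Buhovsky, Logunov, and Sodin \cite{BLS}). One therefore counts only the topology that survives a perturbation of size $\delta$. Below, $H_d$ is \v Cech homology with coefficients in a fixed field, and $b_d(M)=\dim H_d(M)$.

\begin{definition}[\cite{BP,SS}]
For continuous $F:M\to\R^l$ and $\delta>0$, the coarse nodal count and the coarse count of zeros are
\begin{align*}
m_{d,\delta}(F)&=\operatorname{rank}\big(H_d(\{|F|>\delta\})\to H_d(\{F\neq0\})\big),\\
z_{d,\delta}(F)&=\operatorname{rank}\big(H_d(\{F=0\})\to H_d(\{|F|\le\delta\})\big).
\end{align*}
For continuous $f:M\to\R$, $\cN_{d,\delta}(f)$ is the number of bars of length greater than $\delta$ in the barcode of the persistence module $H_d(\{f\le t\})$, $t\in\R$.
\end{definition}

Thus $m_{0,\delta}(F)$ counts the nodal domains on which $|F|$ exceeds $\delta$. We estimate all three counts through a single larger one.

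\begin{definition}
For continuous $f:M\to\R$, let $\cM_\delta(f)$ be the least number of critical points of a smooth Morse function $h$ with $\|f-h\|_{L^\infty}<\delta$.
\end{definition}

By Lemma \ref{morse} below, in every degree $d$,
\begin{equation}\label{compare}
m_{d,2\delta}(F),\quad z_{d,2\delta}(F),\quad \cN_{d,2\delta}(\pm|F|)\ \le\ \cM_\delta(|F|).
\end{equation}

A bump of height $\delta$ on $B(x,r)$ contributes about $\delta^pr^{-kp}V(x,r)$ to $\|F\|_{k,p}^p$. This suggests the following packing number.

\begin{definition}\label{gamma}
Given $k$ and $p$, let $\Gamma(\delta)$ be the largest number of pairwise disjoint balls $B(x_i,r_i)$, $0<r_i\le1$, such that
$$
\sum_i r_i^{-kp}\,V(x_i,r_i)\le\delta^{-p}.
$$
\end{definition}

The first theorem says that no function has substantially more topology than a sum of disjoint bumps.

\begin{theorem}\label{sobolev}
Let $k\ge1$ be an integer, $1\le p<\infty$ and $kp>Q$. If $F:M\to\R^l$ satisfies $\|F\|_{k,p}\le1$, then $F$ has a continuous representative, and
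$$
\cM_\delta(|F|)\lesssim 1+\Gamma(\delta),\qquad \delta>0.
$$
\end{theorem}

For equiregular vector fields $\Gamma(\delta)\lesssim\delta^{-Q/k}$, and we obtain

\begin{corollary}\label{conjectures}
Suppose that the vector fields are equiregular. Let $d\ge0$, $\delta>0$ and $\lambda\ge0$, and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $1\le p\le\infty$ and $kp>Q$, then
$$
\cN_{d,\delta}(\pm|F|)\le C\Big(\frac{\|F\|_{k,p}}{\delta}\Big)^{Q/k}+b_d(M).
$$
\item[(b)] If $k>Q/2$, $F\in(\cF_\lambda)^l$ and $\|F\|_{L^2}=1$, then
$$
m_{d,\delta}(F)\le C\delta^{-Q/k}(1+\lambda)^{Q/2\kappa},\qquad z_{d,\delta}(F)\le C\delta^{-Q/k}(1+\lambda)^{Q/2\kappa}+b_d(M).
$$
\item[(c)] If $Q\ge3$ and $f\in\cF_\lambda$, the finite bars of $f$ have total length at most $C(1+\lambda)^{Q/2\kappa}\|f\|_{L^2}$.
\end{enumerate}
The constants do not depend on $F$, $f$, $\delta$ or $\lambda$.
\end{corollary}

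Part (a) is Conjecture 1.13 of Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SS}. The first inequality in (b), for a sub-Laplacian, is their Conjecture 1.11. They prove (a) on compact quotients of stratified groups, in degrees $0$ and $n-1$, with the larger exponent $Qp/(kp-Q)$. This yields the power $\lambda^{Q/2+\epsilon}$ in (b) on those quotients. On a general equiregular manifold their bound has the power $\lambda^{sn/2}$. In the Riemannian case the corollary is due to Buhovsky, Payette, I. Polterovich, L. Polterovich, Shelukhin, and Stojisavljevi\'c \cite{BP}, after work on surfaces in \cite{PS,PPS}.

Without equiregularity the order of $\Gamma$ can depend on $p$.

\begin{example}\label{grushin}
On $M=(\R/2\pi\mathbb Z)^2$ take $W_1=\partial_x$ and $W_2=\sin x\,\partial_y$. Then $Q=3$, while the homogeneous dimension at a generic point is $2$. For $kp>3$ and small $\delta$,
$$
\Gamma(\delta)\approx\delta^{-2/(k-1/p)}.
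$$
The exponent lies strictly between $2/k$ and $3/k$. The computation is at the end of Section \ref{sectionsobolev}.
\end{example}

The second theorem bounds the counts by the number of eigenvalues, as Courant's theorem does. For $\lambda\ge1$, let $\mu_\lambda$ be the probability measure proportional to $V(x,\lambda^{-1/2\kappa})^{-1}d\mu(x)$. In the equiregular case $\mu_\lambda\approx\mu$.

\begin{theorem}\label{courant}
Let $0<\epsilon\le1$, and let $\lambda\ge1$ be such that $\nn(\lambda)\geq1$. For all $F\in(\cF_\lambda)^l$ and $\delta>0$,
$$
\cM_\delta(|F|)\lesssim_\epsilon \nn(\lambda)\Big(1+\frac{\|F\|_{L^1(\mu_\lambda)}}{\delta}\Big)^{\epsilon}.
$$
In particular, if $f$ is a combination of the first $i$ eigenfunctions and $\|f\|_{L^\infty}\le1$, then $m_{d,\delta}(f)\lesssim_\epsilon(1+\delta^{-1})^\epsilon\, i$.
\end{theorem}

For a single eigenfunction of a sub-Laplacian, Courant-type bounds were proved by Eswarathasan and Letrouit \cite{EL}; see also Frank and Helffer \cite{FH}. We know of no earlier sharp bound for sums of eigenfunctions in the singular case.

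The third theorem shows that the two upper bounds have the right order in each degree.

\begin{theorem}\label{sharp}
Let $0\le d\le n-1$.
\begin{enumerate}
\item[(a)] Let $k,p$ be as in Theorem \ref{sobolev}. For all small $\delta$ there is a real $f\in C^\infty(M)$ with $\|f\|_{k,p}\le1$ and $m_{d,\delta}(f)\gtrsim\Gamma(\delta)$.
\item[(b)] For all large $\lambda$ there is $f\in\cF_\lambda$ with $\|f\|_{L^\infty}\le1$ and $m_{d,1/4}(f)\gtrsim\nn(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The example of \cite{BLS} shows that the dependence on $\delta$ in Theorem \ref{courant} cannot be removed. We do not determine the best such dependence, and we do not treat the borderline case $kp=Q$ of Theorem \ref{sobolev}.
\end{remark}

Among the obstacles to the conjectures, \cite{SS} lists the lack of a local polynomial approximation theorem outside groups, and the need to work at many scales at once. We overcome the first with the main idea of Zhang \cite{Zhang}. She identifies the function spaces defined by $L$ with those defined by the vector fields, by showing that each dyadic spectral piece of $L$ is smooth and localized at its own Carnot-Carath\'eodory scale. For us, the consequence is that each piece of $F$ can be approximated to arbitrarily high order on smaller balls, and the errors can be summed. We overcome the second by gluing the local polynomials into one function and counting its critical points. This treats all homological degrees together.

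Several ingredients are classical. Adaptive piecewise polynomial approximation goes back to Birman and Solomyak \cite{BS}. Yomdin \cite{Yomdin} used polynomial approximation to bound the Betti numbers of level sets, and \cite{BP} combines multiscale approximation with persistence. Our cover by balls of slowly varying radius is of Whitney type. The lower bounds use disjoint bumps, as do the Riemannian examples in \cite{PPS,BP}.

Section \ref{defn} fixes the notation and the coordinates. Section \ref{keylemma} contains the key approximation lemma, and Section \ref{sectionglue} the gluing. Theorems \ref{sobolev}, \ref{courant} and \ref{sharp} are proved in Sections \ref{sectionsobolev}, \ref{sectioneigen} and \ref{sectionlower}. The coordinates are constructed in Appendix \ref{appendix}.

\section{Definitions}\label{defn}
Implicit constants may depend on $M,\mu,W,L,l$ and on fixed parameters such as $k,p,q,\epsilon$. They never depend on $F$, $\delta$, $\lambda$, or on centers and radii. A \emph{dyadic} number is one of $1,\frac12,\frac14,\ldots$, and $\B$ is the open unit ball of $\R^n$.

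\begin{lemma}\label{morse}
The inequalities (\ref{compare}) hold.
\end{lemma}

\begin{proof}
Let $h$ be a Morse function with $\delta'=\||F|-h\|_{L^\infty}<\delta$. Choose a regular value $t\in(\delta',2\delta-\delta')$ of $h$. Then
$$
\{|F|>2\delta\}\subseteq\{h\ge t\}\subseteq\{F\ne0\},\qquad \{F=0\}\subseteq\{h\le t\}\subseteq\{|F|\le2\delta\}.
$$
By the Morse inequalities, the Betti numbers of the two middle sets are at most the number of critical points of $h$. This bounds $m_{d,2\delta}$ and $z_{d,2\delta}$. By the stability theorem for barcodes \cite{CEH,CSGO}, the bars of $\pm|F|$ of length greater than $2\delta$ are matched injectively with bars of $\pm h$. A Morse function has no more bars than critical points.
\end{proof}

Let $Y_1,Y_2,\ldots$ be the commutators of the $W_i$ of lengths $\ell_1,\ell_2,\ldots\le s$, including the $W_i$ themselves. By \cite{NSW}, for $r\le1$,
$$
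V(x,r)\approx\sum_{j_1,\ldots,j_n}|\det(Y_{j_1},\ldots,Y_{j_n})(x)|\,r^{\ell_{j_1}+\cdots+\ell_{j_n}}.
$$
Near each point some determinant with exponent at most $Q$ is bounded below. So the terms with larger exponent can be dropped, and (\ref{doubling}) follows. As $M$ is compact, the upper bound in (\ref{doubling}) holds for all $\theta\ge1$. Hence
\begin{equation}\label{doub}
V(y,r)\lesssim\Big(1+\frac{\rho(x,y)}r\Big)^QV(x,r),\qquad \int\Big(1+\frac{\rho(x,y)}r\Big)^{-Q-1}d\mu(y)\lesssim V(x,r).
\end{equation}
Fix $N=3Q+1$. For $g\ge0$ and $0<r\le1$, put
$$
K_rg(x)=\frac1{V(x,r)}\int\Big(1+\frac{\rho(x,y)}r\Big)^{-N}g(y)\,d\mu(y).
$$
By (\ref{doub}), the $K_r$ are uniformly bounded on every $L^p$. Also $(K_rg)^p\lesssim K_r(g^p)$ for $1\le p<\infty$, and $K_rg(x)\approx K_rg(z)$ when $\rho(x,z)\lesssim r$.

The following scaling maps are standard.

\begin{proposition}[\cite{NSW,Street11}]\label{scaling}
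There are $a,c,r_1\in(0,1)$ with the following property. For $x\in M$ and $0<r\le r_1$ one can choose $j_1,\ldots,j_n$ so that
$$
\Phi_{x,r}(u)=\exp(Z_u)x,\qquad Z_u=a\sum_{i=1}^nu_i\,r^{\ell_{j_i}}Y_{j_i},
$$
is a diffeomorphism from $3\B$ onto an open subset of $B(x,r)$, and $B(x,cr)\subseteq\Phi_{x,r}(\frac12\B)$. The pullbacks $\Phi_{x,r}^*(r^{\ell_j}Y_j)$ are bounded in $C^\infty(3\B)$, uniformly in $x$, $r$ and $j$.
\end{proposition}

In particular, for fixed $\chi\in C_c^\infty(\B)$, the function $\chi_{x,r}=\chi\circ\Phi_{x,r}^{-1}$, extended by zero, satisfies
\begin{equation}\label{bump}
\operatorname{supp}\chi_{x,r}\subseteq B(x,r),\qquad |W^\alpha\chi_{x,r}|\lesssim_\alpha r^{-|\alpha|}.
\end{equation}

By a theorem of Nash \cite{Nash}, we may assume that $M$ is a smooth semialgebraic submanifold of some $\R^{n'}$. Nothing algebraic is assumed about the $W_i$. A family of sets has \emph{bounded complexity} if its members are Boolean combinations of boundedly many polynomial inequalities of bounded degree, with arbitrary real coefficients. For maps the term refers to the graphs. Bounded complexity is preserved by a bounded number of algebraic operations, compositions, inversions and differentiations. The finite members of a family of bounded complexity have bounded cardinality \cite[Chapter 2]{BCR}.

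\begin{lemma}\label{charts}
Let $q\ge2s$ be an integer. There are a dyadic $r_0\le r_1$ and smooth embeddings $\Psi_{x,r}:2\B\to B(x,r)$, for $x\in M$ and $0<r\le r_0$, which have bounded complexity and satisfy $B(x,cr)\subseteq\Psi_{x,r}(\B)$. Moreover, let
$$
e(F;x,r)=\inf_P\ \sup_{\B}|F\circ\Psi_{x,r}-P|,
$$
where $P$ runs over $\R^l$-valued polynomials of degree at most $q$. Then for smooth $F$ and $r\le R\le1$,
\begin{equation}\label{taylor}
e(F;x,r)\lesssim\Big(\frac rR\Big)^q\sup_{B(x,r)}\sum_{|\alpha|\le s(q+1)}R^{|\alpha|}|W^\alpha F|.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appendix}. Note that $e(\,\cdot\,;x,r)$ is a seminorm, bounded by $\sup_{B(x,r)}|F|$.

\begin{definition}
For each dyadic $r\le r_0$, fix a maximal $cr$-separated set $\cX_r\subseteq M$. A \emph{node} is a pair $(x,r)$ with $x\in\cX_r$, and $\cT$ is the set of all nodes. For $(x,r)\in\cT$ put
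$$
\omega(F;x,r)=\sup\big\{e(F;z,t):(z,t)\in\cT,\ t\le8r,\ \rho(x,z)\le40r\big\}.
$$
\end{definition}

The balls $B(x,cr)$, $x\in\cX_r$, cover $M$. By doubling, a ball of radius $\theta r$, $\theta\ge1$, contains $O(\theta^Q)$ points of $\cX_r$. Therefore, for measurable $b\ge0$ and $y\in M$,
\begin{equation}\label{net}
\sum_{x\in\cX_r}\inf_{B(x,r)}b\lesssim\int\frac{b}{V(\cdot,r)}\,d\mu,\qquad \sum_{x\in\cX_r}\Big(1+\frac{\rho(x,y)}r\Big)^{-Q-1}\lesssim1.
\end{equation}
Finally, let $\Lambda(r)=\int V(y,r)^{-1}d\mu(y)$. Both $\#\cX_r$ and the size of any maximal disjoint family of balls of radius $r$ are comparable to $\Lambda(r)$. By (\ref{doubling}),
\begin{equation}\label{Lambda}
\theta\Lambda(\theta r)\lesssim\Lambda(r)\lesssim\theta^Q\Lambda(\theta r),\qquad 0<r\le\theta r\le1.
\end{equation}

\section{Polynomial approximation through spectral pieces}\label{keylemma}
This section proves the approximation lemma behind Theorem \ref{sobolev}. Its statement does not involve $L$. If no operator is given, take $L=\sum W_i^*W_i$ in the proof.

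\begin{lemma}\label{key}
Let $k,p$ be as in Theorem \ref{sobolev}, and let $q\ge\max\{2s,k+N+1\}$. Suppose that $g=\sum_{|\alpha|\le k}|W^\alpha F|$ belongs to $L^p$. Then $F$ has a continuous representative, $\|F\|_{L^\infty}\lesssim\|g\|_{L^p}$, and
$$
e(F;x,r)^p\lesssim r^{kp}K_r(g^p)(x),\qquad x\in M,\quad 0<r\le r_0.
$$
\end{lemma}

The input is the following kernel estimate.

\begin{proposition}[Zhang \cite{Zhang}]\label{kernel}
For $\eta\in C_c^\infty(\R)$ and $0<R\le1$, the operator $\eta(R^{2\kappa}L)$ has a smooth kernel, and
$$
\big|W_x^\alpha W_y^\beta\,\eta(R^{2\kappa}L)(x,y)\big|\lesssim_{\eta,\alpha,\beta}\frac{R^{-|\alpha|-|\beta|}}{V(x,R)}\Big(1+\frac{\rho(x,y)}R\Big)^{-N}.
$$
\end{proposition}

For $\eta$ supported in $(0,\infty)$, this is part of \cite[Lemma 3.1]{Zhang}. The general case follows in the same way from \cite[Lemma 3.3]{Zhang}. After a dilation of $\eta$, that lemma gives, for every $A$,
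$$
\int\big|W_x^\alpha\eta(R^{2\kappa}L)(x,z)\big|^2\Big(1+\frac{\rho(x,z)}R\Big)^Ad\mu(z)\lesssim\frac{R^{-2|\alpha|}}{V(x,R)},
$$
and likewise with the variables exchanged. Write $\eta=\eta\,\eta_1$ with $\eta_1\in C_c^\infty(\R)$, and apply the Cauchy-Schwarz inequality and (\ref{doub}) to the kernel of the product.

Fix $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put
$$
S_R=\phi(R^{2\kappa}L),\qquad D_1=S_1,\qquad D_R=S_R-S_{2R}\quad\text{for dyadic }R<1.
$$

\begin{lemma}\label{pieces}
Let $k\ge1$ be an integer, and suppose that $g=\sum_{|\gamma|\le k}|W^\gamma F|$ is integrable. For all dyadic $R$ and all $\alpha$,
$$
|W^\alpha D_RF|\lesssim_\alpha R^{k-|\alpha|}K_Rg.
$$
Also $F=\sum_RD_RF$ in the sense of distributions.
\end{lemma}

We first deduce Lemma \ref{key} from this.

\begin{proof}[Proof of Lemma \ref{key}]
By Lemma \ref{pieces},
\begin{equation}\label{piecesp}
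|W^\alpha D_RF|\lesssim R^{k-|\alpha|}\big(K_R(g^p)\big)^{1/p}.
\end{equation}
Since $V(\cdot,R)\gtrsim R^Q$, we get $\|D_RF\|_{L^\infty}\lesssim R^{k-Q/p}\|g\|_{L^p}$. So $\sum D_RF$ converges uniformly, which gives the first two assertions.

Put $I=K_r(g^p)(x)$ and let $z\in B(x,r)$. Comparing the volumes and the weights in the definition of $K_R$ gives
$$
K_R(g^p)(z)\lesssim(r/R)^Q\,I\quad\text{if }R\le r,\qquad K_R(g^p)(z)\lesssim(R/r)^N\,I\quad\text{if }R\ge r.
$$
For $R<r$ we bound $e(D_RF;x,r)$ by $\sup_{B(x,r)}|D_RF|$. For $R\ge r$ we use (\ref{taylor}). With (\ref{piecesp}), this yields
$$
e(F;x,r)\lesssim I^{1/p}\sum_{R<r}R^k\Big(\frac rR\Big)^{Q/p}+I^{1/p}\sum_{R\ge r}\Big(\frac rR\Big)^qR^k\Big(\frac Rr\Big)^{N/p}\lesssim r^kI^{1/p}.
$$
The first sum is geometric because $k>Q/p$, and the second because $q>k+N/p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pieces}]
For $R=1$ the estimate is immediate from Proposition \ref{kernel}. For $R<1$ we have $D_R=\eta(R^{2\kappa}L)$, where $\eta(t)=\phi(t)-\phi(2^{2\kappa}t)$ vanishes near $0$. Choose an integer $j$ with $2\kappa j\ge k$, and put $\tilde\eta(t)=t^{-j}\eta(t)$. Then
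$$
D_R=R^{2\kappa j}\,\tilde\eta(R^{2\kappa}L)\,L^j.
$$
The differential operator $L^j$ is a finite sum of terms $bW^\beta W^\gamma$ with $b$ smooth, $|\beta|\le2\kappa j-k$ and $|\gamma|\le k$. Integrate by parts to move $bW^\beta$ onto the kernel of $\tilde\eta(R^{2\kappa}L)$. By Proposition \ref{kernel}, each term of $W^\alpha D_RF$ is at most a constant times $R^{2\kappa j}R^{-|\alpha|-(2\kappa j-k)}K_Rg$, as claimed.

For smooth $u$, the series $\sum D_Ru$ therefore converges uniformly, and its sum is $u$ by the spectral theorem. The last assertion follows by duality.
\end{proof}

\section{Morse functions with few critical points}\label{sectionglue}
In this section the local approximations are assembled into one Morse function. Fix $q\ge2s$.

\begin{proposition}\label{glue}
For every continuous $F:M\to\R^l$ and every $\delta>0$,
$$
\cM_{3\delta}(|F|)\lesssim1+\#\{(x,r)\in\cT:\omega(F;x,r)\ge\delta\}.
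$$
\end{proposition}

\begin{proof}
\textbf{Step 1: a cover.} Call a node $(z,t)$ \emph{bad} if $e(F;z,t)\ge\delta$. Since $F$ is uniformly continuous, there are finitely many bad nodes. Define
$$
\sigma(y)=\min\Big\{r_0,\ \min_{(z,t)\text{ bad}}\Big(\frac t2+\frac{\rho(y,z)}{10}\Big)\Big\},\qquad \cC=\Big\{(x,r)\in\cT:\frac{\sigma(x)}4<r\le\sigma(x)\Big\}.
$$
The function $\sigma$ is $\frac1{10}$-Lipschitz and bounded below by a positive number, so $\cC$ is finite. It has four properties.

(i) \emph{No node of $\cC$ is bad.} Indeed, a bad node $(x,r)$ has $\sigma(x)\le r/2$.

(ii) \emph{The sets $\Psi_{x,r}(\B)$, $(x,r)\in\cC$, cover $M$.} Given $y$, choose a dyadic $r$ with $\frac32r\le\sigma(y)<3r$, and $x\in\cX_r$ with $\rho(x,y)<cr$. Then $|\sigma(x)-\sigma(y)|\le r/10$, so $(x,r)\in\cC$. Also $y\in\Psi_{x,r}(\B)$ by Lemma \ref{charts}.

(iii) \emph{Each ball $B(x,r)$, $(x,r)\in\cC$, meets boundedly many others.} If it meets $B(x',r')$ with $(x',r')\in\cC$, then $|\sigma(x)-\sigma(x')|\le\frac1{10}(\sigma(x)+\sigma(x'))$. Hence $r'\approx r$ and $\rho(x,x')\lesssim r$, and the claim follows from doubling.

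(iv) \emph{All but boundedly many $(x,r)\in\cC$ satisfy $\omega(F;x,r)\ge\delta$.} If $\sigma(x)=r_0$, then $r>r_0/4$, and there are boundedly many such nodes. Otherwise $t/2+\rho(x,z)/10=\sigma(x)<4r$ for some bad node $(z,t)$. This node occurs in the supremum defining $\omega(F;x,r)$.

By (iv), it suffices to show that $\cM_{3\delta}(|F|)\lesssim\#\cC$.

\textbf{Step 2: gluing.} For $v=(x,r)\in\cC$ write $\Psi_v=\Psi_{x,r}$. By (i) there is a polynomial $P_v$ of degree at most $q$ with $\sup_\B|F\circ\Psi_v-P_v|<\delta$. Let $\psi(u)=(1-|u|^2)_+^3$ and
$$
G=\frac{\sum_{v\in\cC}(\psi P_v)\circ\Psi_v^{-1}}{\sum_{v\in\cC}\psi\circ\Psi_v^{-1}},\qquad h_0=\big(|G|^2+\delta^2\big)^{1/2},
$$
where each term is extended by zero. The denominator is positive by (ii), so $G$ and $h_0$ are of class $C^2$. At each point, $G$ is a convex combination of values within $\delta$ of $F$. Hence $\|h_0-|F|\|_{L^\infty}<2\delta$.

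By (iii), only boundedly many terms are nonzero on each set $\Psi_v(\B)$. So the restrictions of $h_0$ to these sets have bounded complexity, with a bound independent of $F$, $\delta$ and $v$.

\textbf{Step 3: critical points.} For $\zeta\in\R^{n'}$, put $h_\zeta(y)=h_0(y)+\langle\zeta,y\rangle$. A point $y\in M$ is critical for $h_\zeta$ exactly when $\zeta=-\nabla h_0(y)+\xi$ with $\xi$ normal to $M$ at $y$. The map $(y,\xi)\mapsto-\nabla h_0(y)+\xi$, from the normal bundle to $\R^{n'}$, is a $C^1$ map between manifolds of the same dimension. Its regular values are the $\zeta$ for which all critical points of $h_\zeta$ are nondegenerate. By Sard's theorem, we can choose such a $\zeta$ with $\|h_\zeta-h_0\|_{L^\infty}<\delta/2$.

The critical points of $h_\zeta$ in $\Psi_v(\B)$ form a finite set of bounded complexity, so their number is bounded. By (ii), $h_\zeta$ has $O(\#\cC)$ critical points in all. A smooth function sufficiently close to $h_\zeta$ in $C^2$ is a Morse function with the same number of critical points, and it lies within $3\delta$ of $|F|$.
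\end{proof}

\section{Sobolev functions}\label{sectionsobolev}
We now count the nodes in Proposition \ref{glue} for a Sobolev function. Put
$$
w(x,r)=\frac{r^{kp}}{V(x,r)},
$$
so that the condition in Definition \ref{gamma} reads $\sum w(x_i,r_i)^{-1}\le\delta^{-p}$. For $t\le r$, the doubling inequalities give
\begin{equation}\label{w}
w(x,t)\lesssim\Big(\frac tr\Big)^{kp-Q}w(x,r),\qquad w(x,2r)\lesssim w(x,r),\qquad w(x,r)\lesssim\Big(1+\frac{\rho(x,y)}r\Big)^Qw(y,r).
\end{equation}
In particular $w(x,r)\lesssim r^{kp-Q}$ for $r\le1$, so $\Gamma(\delta)$ is finite. Keeping only the balls with the smallest values of $w^{-1}$ shows that
\begin{equation}\label{gammadoub}
\Gamma(A\delta)\ge\lfloor A^{-p}\Gamma(\delta)\rfloor,\qquad A\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Take $q$ and $g$ as in Lemma \ref{key}, so that $\|g\|_{L^p}\le1$. If $t\le8r$ and $\rho(x,z)\le40r$, then $w(z,t)\lesssim w(x,r)$ and $1+\rho(x,y)/r\lesssim1+\rho(z,y)/t$. Thus Lemma \ref{key} implies
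\begin{equation}\label{omega}
\omega(F;x,r)^p\lesssim w(x,r)\int\Big(1+\frac{\rho(x,y)}r\Big)^{-N}g(y)^p\,d\mu(y).
\end{equation}
By Proposition \ref{glue}, it suffices to show that $O(1+\Gamma(\delta))$ nodes satisfy $\omega\ge\delta/3$. Set
$$
\tau=(1+\Gamma(\delta))\,\delta^p.
$$
Call a node $(x,r)$ \emph{large} if $w(y,r)\ge\tau$ for all $y\in B(x,r)$, and \emph{small} otherwise.

\textbf{Large nodes.} We count all of them. Let $\Omega$ be the set of $y$ such that $w(y,r)\ge\tau$ for some dyadic $r\le r_0$, and let $t(y)$ be the least such $r$. The function $t$ takes finitely many values. By (\ref{net}) and the lower bound in (\ref{doubling}),
\begin{equation}\label{large}
\#\{\text{large nodes}\}\lesssim\int_\Omega\ \sum_{t(y)\le r\le r_0}\frac{d\mu(y)}{V(y,r)}\lesssim\int_\Omega\frac{d\mu(y)}{V(y,t(y))},
\end{equation}
where $r$ runs over dyadic numbers.

Select disjoint balls $B(y_i,t_i)$, with $y_i\in\Omega$ and $t_i=t(y_i)$, greedily in order of decreasing radius. Then every $y\in\Omega$ has an index $i$ with $t(y)\le t_i$ and $\rho(y,y_i)<2t_i$. There are at most $\Gamma(\delta)$ selected balls. Indeed, any $1+\Gamma(\delta)$ of them would satisfy $\sum w(y_i,t_i)^{-1}\le(1+\Gamma(\delta))/\tau=\delta^{-p}$, contrary to the definition of $\Gamma$.

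The minimality of $t_i$ and (\ref{w}) give $w(y_i,t_i)\lesssim\tau$. For $y$ and $i$ as above, it follows that
$$
\tau\le w(y,t(y))\lesssim\Big(\frac{t(y)}{t_i}\Big)^{kp-Q}w(y,t_i)\lesssim\Big(\frac{t(y)}{t_i}\Big)^{kp-Q}\tau.
$$
Hence $t(y)\approx t_i$ and $V(y,t(y))\approx V(y_i,2t_i)$. So the points $y$ attached to a given index contribute $O(1)$ to the last integral in (\ref{large}). There are therefore $O(\Gamma(\delta))$ large nodes.

\textbf{Small nodes.} A small node has $w(x,r)\lesssim\tau$. Fix $y\in M$ and put $\theta_r=w(y,r)/\tau$. For a small node $(x,r)$, write $A=1+\rho(x,y)/r$. The last inequality in (\ref{w}), used in both directions, gives $w(x,r)\lesssim A^Q\tau\theta_r$ and $\theta_r\lesssim A^Q$. Consequently
$$
w(x,r)\lesssim\tau A^Q\min\{\theta_r,\theta_r^{-1}\}.
$$
Let $r_*$ be the largest dyadic $r\le r_0$ with $\theta_r\le1$. By (\ref{w}), $\theta_r\lesssim(r/r_*)^{kp-Q}$ for $r\le r_*$, and $\theta_r\gtrsim(r/r_*)^{kp-Q}$ for $r_*<r\le r_0$. Thus $\sum_r\min\{\theta_r,\theta_r^{-1}\}\lesssim1$. Since $N-Q\ge Q+1$, (\ref{net}) now gives
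$$
\sum_{(x,r)\text{ small}}w(x,r)\Big(1+\frac{\rho(x,y)}r\Big)^{-N}\lesssim\tau,
$$
uniformly in $y$. By (\ref{omega}), $\sum_{\text{small}}\omega(F;x,r)^p\lesssim\tau$. So the number of small nodes with $\omega\ge\delta/3$ is $O(\tau\delta^{-p})=O(1+\Gamma(\delta))$.
\end{proof}

\begin{remark}
The Sobolev norm entered only through Lemma \ref{pieces}. That lemma also holds for real $k$ with $g=\sup_RR^{-k}|D_RF|$, because $D_R=\eta_1(R^{2\kappa}L)D_R$ for a fixed $\eta_1\in C_c^\infty(\R)$. Hence Theorem \ref{sobolev} holds for all real $k>Q/p$ if $\|F\|_{k,p}$ is replaced by $\|\sup_RR^{-k}|D_RF|\|_{L^p}$. This is a Triebel-Lizorkin norm of the kind studied in \cite{Zhang}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{conjectures}]
First let $p<\infty$. A family as in Definition \ref{gamma} satisfies $\sum r_i^Q\lesssim1$ and $\sum r_i^{Q-kp}\lesssim\delta^{-p}$. With $\theta=Q/(kp)$, H\"older's inequality gives
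$$
\sum_i1=\sum_i(r_i^Q)^{1-\theta}(r_i^{Q-kp})^\theta\lesssim\delta^{-p\theta}=\delta^{-Q/k}.
$$
By Theorem \ref{sobolev} and homogeneity, $\cM_{\delta/2}(|F|)\lesssim1+(\|F\|_{k,p}/\delta)^{Q/k}$. If $\delta<\|F\|_{L^\infty}$, then $\|F\|_{k,p}/\delta\gtrsim1$ by Lemma \ref{key}, and the term $1$ can be dropped. If $\delta\ge\|F\|_{L^\infty}$, then $m_{d,\delta}(F)=0$ and $z_{d,\delta}(F)\le b_d(M)$, and the only bars of $\pm|F|$ longer than $\delta$ in degree $d$ are the $b_d(M)$ infinite ones.

Together with (\ref{compare}), this proves (a) for $p<\infty$. The case $p=\infty$ follows by using a large finite $p$.

If $F\in(\cF_\lambda)^l$, then $F=S_RF$ with $R=(1+\lambda)^{-1/2\kappa}$. Proposition \ref{kernel} gives $|W^\alpha F|\lesssim R^{-|\alpha|}K_R|F|$, so
$$
\|F\|_{k,2}\lesssim(1+\lambda)^{k/2\kappa}\|F\|_{L^2}.
$$
The preceding estimates with $p=2$ now give (b).

For (c), let $\|f\|_{L^2}=1$ and apply (a) to $f+\|f\|_{L^\infty}\ge0$. For every integer $k>Q/2$, the number of finite bars of $f$ longer than $\delta$ is $O((1+\lambda)^{Q/2\kappa}\delta^{-Q/k})$. The total length is the integral of this number over $\delta>0$. Use $k=Q+1$ for $\delta\le1$ and $k=Q-1$ for $\delta>1$.
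\end{proof}

\begin{proof}[Verification of Example \ref{grushin}]
Here $V((x,y),r)\approx r^2(|\sin x|+r)$. Put $t=\delta^{p/(kp-1)}$. There are about $t^{-2}$ disjoint balls of radius $t$ centered on $\{x=0\}$, and for them $\sum w^{-1}\approx t^{-2}t^{3-kp}=\delta^{-p}$. By (\ref{gammadoub}), $\Gamma(\delta)\gtrsim t^{-2}$.

Conversely, in a family as in Definition \ref{gamma}, at most $t^{kp-3}\delta^{-p}=t^{-2}$ balls have $w\le t^{kp-3}$. The others have radius $r\gtrsim t$. Consider those among them with $|\sin x|+r\approx2^it$ at the center, $i\ge0$. They have $r\gtrsim2^{i/(kp-2)}t$, and they lie in a set of measure $O(2^it)$. Comparing measures, there are $O(2^{-2i/(kp-2)}t^{-2})$ of them. Summing over $i$ gives $\Gamma(\delta)\lesssim t^{-2}$.
\end{proof}

\section{Sums of eigenfunctions}\label{sectioneigen}
The proof of Theorem \ref{courant} needs the order of the counting function. For second order operators this is due to Fefferman and Phong \cite{FP}. We include the short argument for our $L$.

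\begin{lemma}\label{weyl}
If $\lambda\ge1$ and $\nn(\lambda)\ge1$, then $\nn(\lambda)\approx\Lambda(\lambda^{-1/2\kappa})$.
\end{lemma}

\begin{proof}
Put $R=\lambda^{-1/2\kappa}$. By Proposition \ref{kernel}, $\nn(\lambda)\le\operatorname{tr}S_R=\int S_R(x,x)\,d\mu(x)\lesssim\Lambda(R)$.

For the converse, take a maximal disjoint family of balls $B(x_i,r)$, $r\le r_1$, and $\chi\in C_c^\infty(\B)$ equal to $1$ on $\frac12\B$. The functions $u_i=\chi_{x_i,r}$ have disjoint supports and satisfy $\|u_i\|_{L^2}^2\gtrsim V(x_i,r)$. By (\ref{bump}), $\langle Lu,u\rangle\le Cr^{-2\kappa}\|u\|_{L^2}^2$ on their span. The min-max principle gives $\nn(Cr^{-2\kappa})\gtrsim\Lambda(r)$. By (\ref{Lambda}), this proves the lower bound for large $\lambda$. For bounded $\lambda$ it follows from $\nn(\lambda)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{courant}]
Put $R=\lambda^{-1/2\kappa}$ and $b=K_R|F|$, and fix $q\ge2s$ with $q\epsilon>Q$. Since $F=S_RF$, Proposition \ref{kernel} gives $|W^\alpha F|\lesssim R^{-|\alpha|}b$. The function $b$ is comparable to a constant on each ball of radius $O(R)$. So (\ref{taylor}) implies
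$$
\omega(F;x,r)\lesssim\Big(\frac rR\Big)^q\inf_{B(x,r)}b\qquad\text{for all nodes with }r\le R/8.
$$
By (\ref{net}) and doubling, the number of these nodes with $\omega\ge\delta/3$ is at most
$$
\sum_{\substack{(x,r)\in\cT\\ r\le R/8}}\Big(\frac{3\,\omega(F;x,r)}\delta\Big)^\epsilon\lesssim\sum_{r\le R/8}\Big(\frac rR\Big)^{q\epsilon-Q}\int\frac{(b/\delta)^\epsilon}{V(\cdot,R)}\,d\mu\lesssim\Lambda(R)\Big(\frac1\delta\int b\,d\mu_\lambda\Big)^\epsilon.
$$
The last step is Jensen's inequality. As $N=3Q+1$, (\ref{doub}) gives
$$
\int\frac{(1+\rho(x,y)/R)^{-N}}{V(x,R)^2}\,d\mu(x)\lesssim\frac1{V(y,R)},
$$
and so $\int b\,d\mu_\lambda\lesssim\|F\|_{L^1(\mu_\lambda)}$ by Fubini's theorem. The total number of nodes with $r>R/8$ is $O(\Lambda(R))$, by (\ref{Lambda}). Proposition \ref{glue} and Lemma \ref{weyl} now give the first assertion.

For the second, let $\lambda_i$ be the $i$-th eigenvalue. For large $i$, Lemma \ref{weyl} and (\ref{Lambda}) give $\nn(\lambda_i)\lesssim\nn(\lambda_i/2)\le i$. Apply the first assertion and (\ref{compare}) with $\lambda=\max\{1,\lambda_i\}$.
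\end{proof}

\section{Lower bounds}\label{sectionlower}
Both parts of Theorem \ref{sharp} come from one construction. Fix a round $d$-sphere $\Sigma\subseteq\B$, a closed tubular neighborhood $T\subseteq\B$ of $\Sigma$, and a smooth $\chi:\R^n\to[0,1]$ supported in $T$ and equal to $1$ on $\Sigma$.

\begin{lemma}\label{spheres}
Let $B(x_i,r_i)$, $1\le i\le J$, be disjoint balls with $r_i\le r_1$, and put $f_0=-1+2\sum_i\chi_{x_i,r_i}$. If $f$ is real and continuous and $\|f-f_0\|_{L^\infty}\le\frac14$, then $m_{d,1/2}(f)\ge J$.
\end{lemma}

\begin{proof}
We have
$$
\bigcup_i\Phi_{x_i,r_i}(\Sigma)\subseteq\{f>\tfrac12\}\subseteq\{f>0\}\subseteq\bigcup_i\Phi_{x_i,r_i}(T),
$$
and the inclusion of the first set in the last is a homotopy equivalence. So $H_d(\{f>\frac12\})\to H_d(\{f>0\})$ has rank at least $J$. The set $\{f>0\}$ is open and closed in $\{f\neq0\}$, so its homology injects into that of $\{f\ne0\}$.
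\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $A$ be a large constant. Take a family of balls realizing $\Gamma(A\delta)$, multiply all radii by $r_1$, and let $f_0$ be as in Lemma \ref{spheres}. Put $f=2\delta f_0$. By (\ref{bump}) and disjointness,
$$
\|f\|_{k,p}^p\lesssim\delta^p\big(1+(A\delta)^{-p}\big)=\delta^p+A^{-p}.
$$
So $\|f\|_{k,p}\le1$ when $A$ is large and $\delta$ is small. Moreover $m_{d,\delta}(f)=m_{d,1/2}(f_0)\ge\Gamma(A\delta)$. Since $\Gamma(\delta)\to\infty$ as $\delta\to0$, (\ref{gammadoub}) gives $\Gamma(A\delta)\gtrsim\Gamma(\delta)$ for small $\delta$.

(b) Let $R$ be the least dyadic number with $2R^{-2\kappa}\le\lambda$, and let $A$ be a large constant. For large $\lambda$ we have $AR\le r_1$. Form $f_0$ from a maximal disjoint family of balls of radius $AR$. Then $S_Rf_0$ is real and belongs to $\cF_\lambda$. By (\ref{bump}) and Lemma \ref{pieces} with $k=1$,
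$$
\|f_0-S_Rf_0\|_{L^\infty}\le\sum_{t<R}\|D_tf_0\|_{L^\infty}\lesssim\sum_{t<R}\frac t{AR}\lesssim\frac1A,
$$
where $t$ runs over dyadic numbers. Fix $A$ so that the left side is at most $\frac14$, and put $f=\frac12S_Rf_0$. Then $\|f\|_{L^\infty}\le1$. Lemmas \ref{spheres} and \ref{weyl}, with (\ref{Lambda}), give $m_{d,1/4}(f)\gtrsim\Lambda(AR)\approx\nn(\lambda)$.
\end{proof}

\appendix
\section{A result on coordinates}\label{appendix}
The maps $\Phi_{x,r}$ are adapted to Taylor's formula along their rays, but they need not be semialgebraic. We replace them by their own Taylor polynomials.

\begin{proof}[Proof of Lemma \ref{charts}]
Cover $M$ by finitely many smooth semialgebraic charts. For small $r_0$, each ball $B(x,r_0)$ lies in a fixed compact part of one of them, and we work in that chart. Write $\Phi=\Phi_{x,r}$, and let $\Psi=\Psi_{x,r}$ be the Taylor polynomial of $\Phi$ at $0$ of degree $q$. These maps have bounded complexity.

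The point $\Phi(u)$ is one of finitely many smooth functions of $x$ and of the numbers $r^{\ell_{j_i}}u_i$. Hence $|\partial^\beta\Phi|\lesssim r^{|\beta|}$ for $|\beta|\ge1$, and
$$
|\Psi-\Phi|+|d\Psi-d\Phi|\lesssim r^{q+1}\quad\text{on }3\B.
$$
Each coordinate vector field of the chart is a combination of the $Y_j$ with smooth coefficients. So Proposition \ref{scaling} gives $|(d\Phi)^{-1}|\lesssim r^{-s}$ on $3\B$.

Let $u\in2\B$ and let $r_0$ be small. The segment from $\Phi(u)$ to $\Psi(u)$ then lifts through $\Phi$ to a path that starts at $u$ and has length $O(r^{q+1-s})$. In particular the segment lies in $\Phi(3\B)\subseteq B(x,r)$. Thus $\Theta=\Phi^{-1}\circ\Psi$ is defined on $2\B$, with $|\Theta(u)-u|\lesssim r^{q+1-s}$ and
$$
d\Theta(u)-\mathrm{Id}=d\Phi(\Theta(u))^{-1}\big(d\Psi(u)-d\Phi(\Theta(u))\big)=O(r^{q+1-2s}).
$$
Since $q\ge2s$, we can choose $r_0$ so that both errors are at most $\frac14$. Then $\Theta$ is an embedding, and $\Theta(\B)\supseteq\frac12\B$ by the contraction principle. Therefore $\Psi$ embeds $2\B$ in $B(x,r)$, and $\Psi(\B)\supseteq B(x,cr)$.

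It remains to prove (\ref{taylor}). Let $I$ be the supremum on its right side, and let $u\in\B$. The $j$-th derivative of $t\mapsto F(\Phi(tu))$ is $(Z_u^jF)(\Phi(tu))$. So the polynomial
$$
P(u)=\sum_{j=0}^q\frac{(Z_u^jF)(x)}{j!}
$$
has degree at most $q$ and satisfies $|F(\Phi(u))-P(u)|\le\sup_{B(x,r)}|Z_u^{q+1}F|$. Expanding the commutators writes $Z_u^{q+1}$ as a combination, with bounded constant coefficients, of the operators $r^{|\alpha|}W^\alpha$ with $q+1\le|\alpha|\le s(q+1)$. As $r\le R$, it follows that
$$
|F(\Phi(u))-P(u)|\lesssim(r/R)^{q+1}I.
$$
Finally, the gradient of $F$ in the chart is bounded on $B(x,r)$ by a constant times $\sum_{|\alpha|\le s}|W^\alpha F|\lesssim R^{-s}I$. Integrating along the segment from $\Phi(u)$ to $\Psi(u)$ gives
$$
|F(\Psi(u))-F(\Phi(u))|\lesssim r^{q+1}R^{-s}I\le(r/R)^{q+1}I,
$$
since $R\le1$ and $s\le q+1$. The last two displays prove (\ref{taylor}).
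\end{proof}

\end{document}
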